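# Upper large deviations for level sets of Branching Random Walks in Random Environment with heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a branching random walk with finitely many types, whose reproduction laws are drawn at random, independently in each generation and in a stationary way in space. The number of children may have a polynomial tail of index $\beta>1$. We determine the exponential rate of the probability that at least $e^{\theta n}$ individuals are found near $xn$ at time $n$. The rate function is a Legendre transform built from $\beta$ and the moments of the conditional mean of the process. It is the cost of the cheapest path made of a travelling survival period, one large family and a period of growth. Under a uniformity assumption, we also obtain the rate for almost every environment. Without environment, the result closes the gap between the bounds of Zhang and Luo (2024) for heavy tails. It also gives the upper rate functions of the space-time model of Comets and Yoshida (2011) and of irreducible multitype branching processes in random environment.

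## 1 Introduction

Branching random walks describe populations which reproduce and spread at the same time. Biggins [Bi] showed that the level set, that is the population beyond $xn$ at time $n$, grows at a deterministic exponential rate. The reproduction law was later allowed to be random in each generation [HWW, WH], or at each site and generation [BGK, CY]. An epidemic is a good picture. Transmission conditions change from place to place and from day to day, and now and then one carrier infects a huge number of people. We ask how unlikely it is that a given region holds exponentially more cases than usual.

With one type and no space, the answer is known. Light tails are treated in [BBe, BK], with sharp asymptotics in [BD], and polynomial tails by Bansaye and Böinghoff [BB]. With space but no environment, Aïdékon, Hu and Shi [AHS] found the rate for branching Brownian motion, and Chen and Ma [CM] the sharp asymptotics. Upper deviations of the maximum are in [GH]. Zhang and Luo [ZL] extended [AHS] to branching random walks with light offspring tails. For polynomial tails they obtained two bounds which never coincide, and only for Gaussian steps.

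Less is known when an environment is combined with space or types. Comets and Yoshida [CY] proved that upper deviations in a space-time environment are exponentially unlikely, without finding the rate. In an environment depending on time only, [HWW] deals with almost sure growth and [Ho] with lower deviations of the maximum. For several types, precise large deviations have been derived in the supercritical case from the Kesten–Stigum theorem of [GLP] (see the references in [XWL]). To our knowledge, the rate function with heavy tails was not known in any of these spatial or multitype models.

We find it here for all of them. The idea, taken from [BB], is that a large population is produced by a survival period, a single jump and a period of growth, and that a polynomial tail bound excludes anything cheaper. In [BB] these periods are read off one random walk, the logarithm of the conditional mean. No such walk exists in our setting. We use instead a family of embedded one-type processes, each with its own walk, and we prove by convex duality that this family is rich enough. Embedding along blocks of generations goes back to [Bi], and to [CY] in random environment. Superadditivity and duality are classical tools for upper tails of polymers (see [GS]). Our moment bound is related to the $L^p$ estimates for additive martingales (see [WH]).

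We now define the process. Let $T$ be a finite set of types with $1\in T$. A reproduction law is the law of a finite point process on $\mathbb G\times T$, which lists the displacements and types of the children. The environment $\Pi=(\omega_n:n\ge0)$ is an i.i.d. sequence, where $\omega_n=(\omega_n(x,i):x\in\mathbb G,\,i\in T)$ is a field of reproduction laws. We allow two settings:

* **(a)** $\mathbb G=\mathbb Z^d$, and the law of $\omega_0$ is invariant under translations;
* **(b)** $\mathbb G=\mathbb R^d$, and $\omega_0(x,i)$ does not depend on $x$.

Given $\Pi$, individuals reproduce independently, and one of type $i$ at $x$ in generation $n$ uses the law $\omega_n(x,i)$. We write $\mathbb P_i^\Pi$ for the conditional (quenched) law started from one individual of type $i$ at $0$, and $\mathbb P_i$ for its average (the annealed law). The index is omitted when $i=1$.

Write $i\to j$ if, under $\mathbb P_i$, a child of type $j$ has positive probability. We assume throughout that the types are **irreducible**: any two of them, equal or not, are joined by an oriented path of positive length.

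Let $V(u)$ be the position of the individual $u$ and $|u|$ its generation. Let $Z_n(A)$ be the number of individuals of generation $n$ in $A$, let $|Z_n|=Z_n(\mathbb R^d)$ and $K=|Z_1|$. For $h\in\mathbb R^d$, put
$$W_n(h)=\sum_{|u|=n}e^{h\cdot V(u)},\qquad \overline W_n(h)=\mathbb E[W_n(h)\mid\Pi].$$
The environment enters our result through
$$\Lambda(p,\lambda)=\limsup_{n\to\infty}\frac1n\log\max_i\mathbb E_i\big[\overline W_n(\lambda/p)^p\big]\qquad(p>0,\ \lambda\in\mathbb R^d).\tag{1}$$
With one type and an environment which is constant in space, $\Lambda(p,\lambda)=\log\mathbb E[\overline W_1(\lambda/p)^p]$. In the model of [CY], $\overline W_n(h)$ is the partition function of a tilted directed polymer and $\Lambda$ is its moment Lyapunov exponent.

## 2 Main results and interpretation

Fix $\beta\in(1,\infty]$ and let $\mathcal D=\{\lambda:\max_i\mathbb E_i[W_1(\lambda)]<\infty\}$.

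**Assumption $\mathcal A(\beta)$.**

1. $\mathcal D$ is a neighbourhood of $0$.
2. $\mathbb E_i[K^{p-1}W_1(\lambda)]<\infty$ for all $i\in T$, $\lambda\in\mathcal D$ and $1<p<\beta$.
3. If $\beta<\infty$, then $\log\mathbb P_{i_*}(K>z)/\log z\to-\beta$ as $z\to\infty$ for some type $i_*$.

For $\lambda=0$, the second condition says that $K$ has moments of all orders $p<\beta$. It says nothing more if the displacement of each child has a fixed law and is independent of $K$. The same is true if $\mathcal D=\mathbb R^d$, since by Hölder's inequality, for $r>1$,
$$\mathbb E_i[K^{p-1}W_1(\lambda)]\le\mathbb E_i\big[K^{(pr-1)/(r-1)}\big]^{1-1/r}\,\mathbb E_i[W_1(r\lambda)]^{1/r}.\tag{2}$$
Thus, for the bounded steps of [CY], $\mathcal A(\beta)$ is only a condition on the tail of $K$. The process may be subcritical, critical or supercritical.

Define
$$\Phi(p,\lambda)=\begin{cases}\Lambda(p,\lambda)&\text{if }0<p\le1,\\ \max\{\Lambda(p,\lambda),\Lambda(1,\lambda)\}&\text{if }p>1,\end{cases}\tag{3}$$
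and, for $x\in\mathbb R^d$ and $\theta\ge0$,
$$\psi(x,\theta)=\sup_{0<p<\beta,\ \lambda\in\mathbb R^d}\{\lambda\cdot x+p\theta-\Phi(p,\lambda)\},\qquad \psi_0(\theta)=\sup_{0<p<\beta}\{p\theta-\Phi(p,0)\}.\tag{4}$$

**Theorem 1.** *Assume $\mathcal A(\beta)$. For every $\theta\ge0$, every open set $G$ and every closed set $F$,*
$$\limsup_{n\to\infty}-\frac1n\log\mathbb P\big(Z_n(nG)\ge e^{\theta n}\big)\le\inf_{x\in G}\psi(x,\theta+),\tag{5}$$
$$\liminf_{n\to\infty}-\frac1n\log\mathbb P\big(Z_n(nF)\ge e^{\theta n}\big)\ge\inf_{x\in F}\psi(x,\theta).\tag{6}$$
*The same bounds hold for $\mathbb P(|Z_n|\ge e^{\theta n})$, with right-hand sides $\psi_0(\theta+)$ and $\psi_0(\theta)$. If $\beta<\infty$ or $\theta=0$, the right limit $\theta+$ can be replaced by $\theta$.*

Section 3 contains the proof of the upper bound (5), and Section 4 that of the lower bound (6). In Section 5 we adapt both to a fixed environment, under a uniform version of the assumption.

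**Assumption $\mathcal Q(\beta)$.**

1. $\mathcal D=\mathbb R^d$. For some constant $C_0$ and every $i$, the intensity measure of $\omega_0(0,i)$ lies a.s. between $C_0^{-1}$ and $C_0$ times its expectation.
2. For all $i$ and $0<p<\beta$, $\mathbb E_i^\Pi[K^p]$ is a.s. bounded by a constant.
3. If $\beta<\infty$, then for some type $i_*$ the event $\{\log\mathbb P^\Pi_{i_*}(K>z)/\log z\to-\beta\}$ has positive probability.

The free energy $f(h)=\limsup_n\frac1n\max_i\mathbb E_i[\log\overline W_n(h)]$ is then finite and convex.

**Theorem 2.** *Assume $\mathcal Q(\beta)$. For almost every $\Pi$, all the statements of Theorem 1 hold for $\mathbb P^\Pi$, with $\Lambda(p,\lambda)$ replaced by $\widetilde\Lambda(p,\lambda)=p\,f(\lambda/p)$ in (3) and (4).*

We give three consequences. The first concerns level sets on the line. For $\theta=0$ it gives the upper deviations of the maximum.

**Corollary 1.** *Assume $\mathcal A(\beta)$ and $d=1$, and let $\beta<\infty$ or $\theta=0$. For every $x$, except possibly the right endpoint of $\{y:\psi(y,\theta)<\infty\}$,*
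$$-\frac1n\log\mathbb P\big(Z_n([xn,\infty))\ge e^{\theta n}\big)\longrightarrow\inf_{y\ge x}\psi(y,\theta).$$

The second is the case considered in [ZL].

**Corollary 2.** *Consider a branching random walk on $\mathbb R$ without environment, with i.i.d. standard Gaussian steps independent of the genealogy. Assume that $b=\log\mathbb E[K]>0$ and $\log\mathbb P(K>z)/\log z\to-\beta$ with $1<\beta<\infty$. Put $x_-=\sqrt{2b/\beta}$, $x_+=\sqrt{2b\beta}$ and $\theta^\dagger=b-x\sqrt{b/(2\beta)}$. For $x>0$ and $\theta>(b-x^2/2)^+$, the limit in Corollary 1 equals*
$$\begin{cases}\beta(\theta-b+x^2/2)&\text{if }x\le x_-,\\[2pt] \dfrac{bx^2}{2(b-\theta)}-b&\text{if }x_-\le x\le x_+\text{ and }\theta\le\theta^\dagger,\\[6pt] \beta(\theta-b)+x\sqrt{2b\beta}-b&\text{if }x_-\le x\le x_+\text{ and }\theta\ge\theta^\dagger,\\[2pt] \beta\theta+x^2/2-b&\text{if }x\ge x_+.\end{cases}$$

Theorem 1.4 of [ZL] places this rate between $\theta+x^2/2-b$ and $\beta\theta+x^2/2-b$. The first of these values is never the rate, and the second is the rate only for $x\ge x_+$.

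Third, we remove the motion.

**Corollary 3.** *Consider an irreducible multitype branching process in an i.i.d. environment, with mean matrices $A_1,A_2,\dots$ Assume that $\log\max_i\mathbb P_i(K>z)/\log z\to-\beta\in(-\infty,-1)$, and that this limit is attained by one type. Let $\Lambda(p)=\lim\frac1n\log\mathbb E\|A_1\cdots A_n\|^p$. Then for every $\theta\ge0$,*
$$-\frac1n\log\mathbb P(|Z_n|\ge e^{\theta n})\longrightarrow\max\Big\{\sup_{0<p\le1}\big(p\theta-\Lambda(p)\big),\ \sup_{1<p<\beta}\big(p\theta-\max\{\Lambda(p),\Lambda(1)\}\big)\Big\}.$$

The matrices need not be positive, and no Furstenberg–Kesten condition is required. With one type, this is a dual form of the rate function of [BB].

**Remark.** We do not treat reducible types or $\beta\le1$. Where $\psi$ is infinite, we do not determine the order of the superexponential decay.

**Path interpretation of the rate function.** Suppose that we pay $c$ per generation for an environment in which the mean population along the velocity $v$ has growth rate $a$. If $a>0$, the population follows its mean at no further cost. If $a\le0$, keeping one line of descent alive costs an additional $|a|$ per generation. A family of size $e^{sn}$ costs $\beta sn$. A natural path first travels and survives, then makes one jump, then travels and grows. The proof shows that $\psi$ is the least cost of such paths. In (3), the term $\Lambda(1,\lambda)$ accounts for the survival period, and in (4) the constraint $p<\beta$ accounts for the jump.

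**Phase transitions.** The four values in Corollary 2 are the costs of the following paths.

1. The ancestor has a large family, which then grows normally.
2. One line of descent runs ahead and its progeny grows normally. There is no jump, and the rate is the light-tailed one of [AHS, ZL].
3. One line runs at speed $x_+$ until time $tn$, where $t=(x-x_-)/(x_+-x_-)$. It then has a large family, whose progeny we follow at speed $x_-$.
4. One line runs at speed $x$ and has a large family in the last generation.

In [BB], the jump takes place at the beginning or at the end, apart from degenerate cases. In space, it takes place at an intermediate time for an open set of parameters.

**Notations.** We write $a^\pm=\max(\pm a,0)$ and $B(x,r)$ for an open ball. The constant $C$ may change from line to line but never depends on $n$.

Let $p\ge1$ and $w_n=\max_i\mathbb E_i[W_n(h)^p]$. Jensen's inequality, and Minkowski's inequality conditionally on the first $n$ generations, give
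$$W_1(h)^p\le K^{p-1}W_1(ph),\qquad w_{n+k}\le w_nw_k.\tag{7}$$
Since $e^{\kappa|y|}\le\sum_{l=1}^d(e^{d\kappa y_l}+e^{-d\kappa y_l})$, under $\mathcal A(\beta)$ there is $\kappa>0$ such that, for all $i$ and $1\le p<\beta$,
$$\mathbb E_i\Big[K^{p-1}\sum_{|u|=1}e^{\kappa|V(u)|}\Big]<\infty,\qquad \mathbb E_i\Big[\sum_{|u|=n}e^{\kappa|V(u)|}\Big]\le C^n.\tag{8}$$

## 3 Proof of the upper bound of Theorem 1

We work in setting (a) until the last paragraph of this section. Let $Z_n(y,j)$ be the number of individuals of type $j$ at site $y$, and put
$$M^{ij}_n(y)=\mathbb E_i^\Pi[Z_n(y,j)],\qquad M_n=M_n^{11}.$$
The set of *blocks* is
$$\mathcal B=\big\{(y/L,a,c):\ L\ge1,\ y\in\mathbb Z^d,\ a,c\in\mathbb R,\ \ \mathbb P(M_L(y)>e^{aL})>e^{-cL}\big\}.$$
It is nonempty by irreducibility, and $c>0$ on $\mathcal B$. The variable $M_{L+L'}(y+y')$ is at least the product of $M_L(y)$ and an independent copy of $M_{L'}(y')$. Hence $\mathcal B$ is stable under convex combinations with rational weights, and its closure is convex. We put
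$$\Gamma(p,\lambda)=\sup_{(v,a,c)\in\mathcal B}\{\lambda\cdot v+pa-c\}.$$

A *strategy* consists of finitely many blocks $(v_l,a_l,c_l)$, weights $t_l>0$ with sum $1$, and a jump size $s\ge0$. If $\beta=\infty$ we require $s=0$ and set $\beta s=0$. Its *velocity*, *growth* and *cost* are
$$x=\sum_lt_lv_l,\qquad\theta=s+\sum_lt_la_l^+,\qquad c=\beta s+\sum_lt_l(c_l+a_l^-).\tag{9}$$
The next result says that every strategy can be carried out at its cost.

**Proposition 1.** *Assume $\mathcal A(\beta)$. For every strategy and every $\epsilon>0$,*
$$\limsup_{n\to\infty}-\frac1n\log\mathbb P\big(Z_n(nB(x,\epsilon))\ge1\vee e^{(\theta-\epsilon)n}\big)\le c.$$

*Proof.* A *group* is a nonempty set of individuals with the same generation, type and site. We follow one group and discard all other individuals. The environment is independent in time and stationary in space, so the probabilities of the following operations can be multiplied.

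*Moves.* For each edge $i\to j$, fix $y_{ij}$ and $\rho\in(0,1)$ such that $\mathbb P_i(Z_1(y_{ij},j)\ge1)\ge2\rho$. We take the same $\rho$ for all edges. In a group of $N$ individuals of type $i$, let $U$ count those having a child of type $j$ displaced by $y_{ij}$. Then $U\le N$ and $\mathbb E[U]\ge2\rho N$, so $\mathbb P(U\ge\rho N)\ge\rho$. Thus $o(n)$ moves succeed with probability $e^{-o(n)}$, reduce the size by at most a factor $e^{o(n)}$, and shift the group by $o(n)$.

*Runs.* Let $(y/L,a,c)\in\mathcal B$. By monotone convergence, there is an integer $R$ such that
$$X=\log\mathbb E^\Pi[Z_L(y,1)\wedge R]\quad\text{satisfies}\quad\mathbb P(X>aL)>e^{-cL}.$$
Start from a group of $N$ individuals of type $1$. Every $L$ generations, for each member of the group, keep its descendants of type $1$ displaced by $y$, up to a maximum of $R$. Given $\Pi$, the successive sizes $Y_j$ form a branching process in varying environment with at most $R$ children per individual. Its logarithmic means $X_1,X_2,\dots$ are i.i.d. copies of $X$.

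With probability at least $e^{-ckL}$, we have $X_j>aL$ for all $j\le k$. Lemma 3 in the appendix then gives
$$\mathbb P\big(Y_k>\tfrac12Ne^{akL}\big)\ge\frac{e^{-(c+a^-)kL}}{4(1+Rk)}.\tag{10}$$
On this event we obtain a group of type $1$ displaced by $ky$.

*The jump.* Let $\beta<\infty$ and $\eta>0$. By Lemma 4 in the appendix, for large $z$ an individual of type $i_*$ produces, with probability at least $z^{-\beta-\eta}$, a group of size at least $z^{1-\eta}$. This group has a prescribed type and a prescribed site within distance $\eta\log z$.

We now combine these operations. Write $v_l=y_l/L_l$, and give run $l$ the length $k_l=\lfloor t_l(n-n^{3/4})/L_l\rfloor$. Proceed in this order:

1. Perform the runs with $a_l\le0$.
2. If $s>0$, move to type $i_*$, jump with $z=\lceil e^{sn}\rceil$, and move back to type $1$.
3. Perform the runs with $a_l>0$.
4. Fill the remaining $O(n^{3/4})$ generations with moves.

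All of this succeeds with probability at least $e^{-(c+\eta s)n-o(n)}$, where $c$ is the cost in (9). The final group has size at least $e^{(\theta-\eta s)n-o(n)}$ and lies within distance $\eta sn+o(n)$ of $xn$. Letting $\eta\to0$ gives the result. ∎

*Proof of the upper bound in Theorem 1.* By Lemma 2 in the appendix, $\mathcal B$ satisfies the hypotheses of Lemma 1. Let $x\in G$ and $\theta'>\theta$ with $\psi(x,\theta')<\infty$. Lemma 1 provides strategies with velocity in $G$, growth larger than $\theta$, and cost at most $\psi(x,\theta')+\epsilon$, for any $\epsilon>0$. Proposition 1 and $\theta'\downarrow\theta$ give (5).

If $\theta=0$ we may take $\theta'=0$, because the event in Proposition 1 always guarantees one individual. If $\beta<\infty$, then $\psi(x,\cdot)$ and $\psi_0$ are $\beta$-Lipschitz where finite, so the right limits are not needed. The bound for $|Z_n|$ follows in the same way from the last statement of Lemma 1.

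Consider finally setting (b). Round each coordinate of each displacement $\Delta$ up or down at random, independently. This can be done so that the result $\Delta^\delta\in\delta\mathbb Z^d$ satisfies
$$|\Delta^\delta-\Delta|\le\delta\sqrt d,\qquad\mathbb E[\Delta^\delta\mid\Delta]=\Delta.$$
Up to scaling, the rounded process $Z^\delta$ belongs to setting (a), and it satisfies $\mathcal A(\beta)$. Jensen's inequality gives $\overline W{}^{\,\delta}_n(h)\ge\overline W_n(h)$, whence $\psi^\delta\le\psi$. If $B(x,2\delta\sqrt d)\subset G$, then $Z_n(nG)\ge Z_n^\delta(nB(x,\delta\sqrt d))$. So (5) for $Z^\delta$ implies (5) for $Z$. The total population is unchanged by rounding. ∎

## 4 Proof of the lower bound of Theorem 1

The key estimate is a polynomial tail bound for the weighted population. It plays the role of the conditional tail bounds of [BB], and we state it in terms of moments.

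**Theorem 3.** *Assume $\mathcal A(\beta)$. For all $0<p<\beta$ and $\lambda\in\mathbb R^d$,*
$$\limsup_{n\to\infty}\frac1n\log\mathbb E\big[W_n(\lambda/p)^p\big]\le\Phi(p,\lambda).$$

We use Rosenthal's inequality [Ro]: for $p\ge1$ there is $C_p$ such that independent nonnegative variables satisfy
$$\mathbb E\Big[\Big(\sum_k Y_k\Big)^p\Big]\le C_p\Big[\Big(\sum_k\mathbb E[Y_k]\Big)^p+\sum_k\mathbb E[Y_k^p]\Big].$$
Its first term will describe growth along the mean, and its second term the jump of one individual.

*Proof of Theorem 3.* For $p\le1$, apply Jensen's inequality given $\Pi$. Let $p>1$ and $h=\lambda/p$. We may assume that $\Phi(p,\lambda)<\infty$.

Then $\lambda\in\mathcal D$. Indeed, every type has descendants in every generation with positive probability, so $\mathbb E_i[W_1(\lambda)]=\infty$ would imply $\mathbb E_i[W_n(\lambda)]=\infty$ for all $n$, and $\Lambda(1,\lambda)=\infty$. By (7) and $\mathcal A(\beta)$, all the $w_n=\max_i\mathbb E_i[W_n(h)^p]$ are therefore finite. Put
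$$\overline w_n=\max_i\mathbb E_i[\overline W_n(h)^p],\qquad b_n=\max_i\mathbb E_i[W_n(\lambda)].$$

Write $W_{n+L}(h)=\sum_{|u|=n}e^{h\cdot V(u)}W^u$, where $W^u$ is the variable $W_L(h)$ of the progeny of $u$, with positions measured from $V(u)$. Let $\mathcal F_n$ be generated by the first $n$ generations and $\omega_0,\dots,\omega_{n-1}$, and let $\mathbb E'$ be the expectation given $\mathcal F_n$ and $\Pi$. Under $\mathbb E'$ the $W^u$ are independent, so
$$\mathbb E'[W_{n+L}(h)^p]\le C_p\Big[\Big(\sum_{|u|=n}e^{h\cdot V(u)}\mathbb E'[W^u]\Big)^p+\sum_{|u|=n}e^{\lambda\cdot V(u)}\mathbb E'[(W^u)^p]\Big].\tag{11}$$

Given $\mathcal F_n$ only, $\mathbb E'[W^u]$ is distributed as $\overline W_L(h)$ started from the type of $u$. By Minkowski's inequality, the first term in the bracket has conditional mean at most $W_n(h)^p\,\overline w_L$, whatever the spatial correlations. The second has conditional mean at most $W_n(\lambda)\,w_L$. Thus
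$$w_{n+L}\le C_p\,\overline w_L\,w_n+C_p\,w_L\,b_n.$$

Let $A>\Phi(p,\lambda)$. By (1) and (3), we can fix $L$ with $C_p\overline w_L\le e^{AL}$, and we have $b_n\le Ce^{An}$ for all $n$. Induction gives $w_{kL}\le C(k+1)e^{AkL}$, and (7) covers the other values of $n$. ∎

*Proof of the lower bound in Theorem 1.* We have
$$W_n(\lambda/p)\ge Z_n(nB(x,r))\,e^{n(\lambda\cdot x-|\lambda|r)/p}.$$
For fixed $k\ge1$, Markov's inequality and Theorem 3 yield
$$\liminf_{n\to\infty}-\frac1n\log\mathbb P\big(Z_n(nB(x,r))\ge e^{\theta n}/k\big)\ge\lambda\cdot x+p\theta-\Phi(p,\lambda)-|\lambda|r.\tag{12}$$

Let $A<\inf_F\psi(\cdot,\theta)$. For each $x\in F$, choose $p$, $\lambda$ and $r>0$ such that the right-hand side of (12) exceeds $A$. By (8), there is $r_0$ such that, for large $n$, the probability of finding an individual of generation $n$ at distance more than $r_0n$ is at most $e^{-An}$.

Finitely many of the chosen balls, say $k$, cover the compact set $F\cap\{|x|\le r_0\}$. If $Z_n(nF)\ge e^{\theta n}$ and no individual is that far away, one of these balls, dilated by $n$, holds at least $e^{\theta n}/k$ individuals. This proves (6). The bound for $|Z_n|=W_n(0)$ is Markov's inequality with $\lambda=0$. ∎

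## 5 Adaptation of the proof to a fixed environment

We prove Theorem 2. By (2), (7) and $\mathcal Q(\beta)$, the following hold a.s. for $1\le p<\beta$, from any starting time, site and type, with deterministic constants:
$$\mathbb E^\Pi[W_n(h)^p]\le C^n,\qquad\mathbb E^\Pi\Big[K^{p-1}\sum_{|u|=1}e^{|V(u)|}\Big]\le C,\qquad\mathbb E^\Pi\Big[\sum_{|u|=n}e^{|V(u)|}\Big]\le C^n.\tag{13}$$

Let $H$ be $\log\overline W_L(h)$, or $\log M_L(y)$ with $\mathbb E[M_L(y)]>0$. Changing one of $\omega_0,\dots,\omega_{L-1}$ changes $H$ by at most $2\log C_0$. The bounded differences inequality [McD] gives
$$\mathbb E\big[e^{q(H-\mathbb EH)}\big]\le e^{q^2L(\log C_0)^2/2}\qquad(q\in\mathbb R).\tag{14}$$
A starting point is called *admissible* if its time is at most $n$ and its site has norm at most $n^2$. In setting (a) there are polynomially many of them. In setting (b) the site is irrelevant. We write $\widetilde\Phi$ for (3) built from $\widetilde\Lambda$.

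*Lower bound.* Fix $0<p<\beta$, $\lambda=ph$ and $\epsilon>0$, and let $L=\lfloor\sqrt n\rfloor$. By (14) and the Borel–Cantelli lemma, a.s. for large $n$, from every admissible starting point and every type,
$$\overline W_L(h)\le e^{L(f(h)+\epsilon)},\qquad\overline W_L(\lambda)\le e^{L(f(\lambda)+\epsilon)}.$$

At the times $jL\le n$, remove the individuals at distance more than $n^2$ from $0$, together with their progeny. By (13), the probability that someone is removed is at most $(n+1)C^ne^{-n^2}$, which is negligible on the exponential scale.

Let $W'$ refer to the remaining individuals. For $h'\in\{h,\lambda\}$ we have $\mathbb E^\Pi[W'_{jL}(h')]\le e^{jL(f(h')+\epsilon)}$. For $p>1$, (11) and (13) show that $w'_j=\mathbb E^\Pi[W'_{jL}(h)^p]$ satisfies
$$w'_{j+1}\le C_p\,e^{pL(f(h)+\epsilon)}\,w'_j+C_p\,C^L\,e^{jL(f(\lambda)+\epsilon)}.$$
The last incomplete block contributes a factor $C^L$, and $C_p^{n/L}C^{2L}=e^{o(n)}$. Hence
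$$\mathbb E^\Pi[W'_n(h)^p]\le e^{n(\widetilde\Phi(p,\lambda)+p\epsilon)+o(n)}.$$
For $p\le1$ the same bound follows from Jensen's inequality.

So (12) holds for $\mathbb P^\Pi$ and $\widetilde\Phi$, and we conclude as in Section 4. Since $f$ is continuous, rational $(p,\lambda)$ suffice, and one null set serves for all $F$ and $\theta$.

*Upper bound.* Random rounding preserves $\mathcal Q(\beta)$ and can only increase $f$. We may therefore work in setting (a). Only typical environments are now available, so we use the blocks
$$\widetilde{\mathcal B}=\big\{(y/L,a,0):\ \mathbb E[M_L(y)]>0,\ \ aL<\mathbb E[\log M_L(y)]\big\}.$$
As before, this set has convex closure. For $p>0$, the associated function is $\widetilde\Gamma(p,\lambda)=p\,g(\lambda/p)$, where
$$g(h)=\sup_{L,y}\frac1L\big(h\cdot y+\mathbb E[\log M_L(y)]\big).$$
The function $g$ is finite by Jensen's inequality and (13).

We claim that $f\le g$. Markov's inequality and (14) give, for all $q>0$ and $h$,
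$$\Gamma(q,qh)\le q\,g(h)+q^2(\log C_0)^2/2.$$
In particular $\Gamma$ is finite whenever its first argument is positive. Jensen's inequality and Lemma 2(ii) then yield $qf(h)\le\Lambda(q,qh)\le\Gamma(q,qh)$. Dividing by $q$ and letting $q\to0$ proves the claim.

Thus $\widetilde\Lambda\le\widetilde\Gamma$, and Lemma 1 applies to $\widetilde{\mathcal B}$ and $\widetilde\Lambda$. It remains to prove Proposition 1 under $\mathbb P^\Pi$ for strategies built on $\widetilde{\mathcal B}$. We use the following observation. If $\xi=Z_L(y,j)$ has positive mean under $\mathbb P_i$, then $\mathbb E_i^\Pi[\xi]\ge C_0^{-L}\mathbb E_i[\xi]$ a.s. Moreover, by (13), $\mathbb E_i^\Pi[\xi\wedge R]\to\mathbb E_i^\Pi[\xi]$ as $R\to\infty$, uniformly in $\Pi$.

*Moves.* Since $\mathbb P_i^\Pi(\xi\ge1)\ge\mathbb E_i^\Pi[\xi\wedge R]/R$, the constant $\rho$ can be chosen independent of $\Pi$.

*Runs.* For large $R$, the variable $X$ of Section 3 is bounded and $\mathbb E[X]>aL$. By Hoeffding's inequality and the Borel–Cantelli lemma, a.s. for large $n$,
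$$X_1+\dots+X_j\ge jaL-n^{2/3}$$
for all $j\le n$ and all admissible starting points. Lemma 3 gives (10) under $\mathbb P^\Pi$ with $c=0$, up to a factor $e^{-n^{2/3}}$ in both the size and the probability.

*The jump.* Fix $\eta>0$. By (13), the proof of Lemma 4 applies to $\mathbb P^\Pi_{i_*}$ on the event in $\mathcal Q(\beta)$(3). So there is a deterministic $z_0$ such that, with positive probability, the law $\omega_k(x,i_*)$ satisfies the conclusion of Lemma 4 for all integers $z\ge z_0$. Call such a point $(k,x)$ *heavy*.

Move repeatedly along a fixed cycle of types through $i_*$. The points visited have distinct times, so their reproduction laws are independent. By the Borel–Cantelli lemma, a.s. for large $n$, a heavy point is met within $\lfloor\sqrt n\rfloor$ turns from every admissible starting point. We jump there, at the price of $O(\sqrt n)$ additional moves.

These operations are combined exactly as in Section 3. The almost sure events above depend only on a block and on $\eta$, and we may take $a$ and $\eta$ rational. So one null set serves for all strategies, and Theorem 2 is proved. ∎

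## 6 Proof of the corollaries

*Corollary 1.* Apply Theorem 1 with $G=(x,\infty)$ and $F=[x,\infty)$. If $\psi(y,\theta)<\infty$ for some $y>x$, the two infima coincide by convexity. If $\psi(\cdot,\theta)$ is infinite on $F$, both are infinite. ∎

*Corollary 2.* Here $\Lambda(p,\lambda)=pb+\lambda^2/(2p)$. For $p>1$, $\Phi(p,\lambda)$ equals $\Lambda(p,\lambda)$ if $\lambda^2\le2pb$, and $b+\lambda^2/2$ otherwise. The function $\psi(\cdot,\theta)$ is finite, even and convex, so the limit is $\psi(x,\theta)$.

Put $p_0=\max\{2b/x^2,\ x^2/(2b)\}$. Maximizing over $\lambda$ gives $\psi(x,\theta)=\sup_{0<p<\beta}\phi(p)$, where
$$\phi(p)=\begin{cases}p(\theta-b+x^2/2)&\text{if }p\le\max\{1,2b/x^2\}\quad(\lambda=px),\\ p\theta+x^2/2-b&\text{if }1\le p\le x^2/(2b)\quad(\lambda=x),\\ p(\theta-b)+x\sqrt{2pb}-b&\text{if }p\ge p_0\quad(\lambda=\sqrt{2pb}).\end{cases}$$
Let $p^*=bx^2/(2(b-\theta)^2)$ if $\theta<b$, and $p^*=\infty$ otherwise. The condition $\theta>(b-x^2/2)^+$ implies that $p^*>p_0$, and that $\phi$ increases up to $p^*$ and decreases afterwards. Hence $\psi(x,\theta)=\phi(\min\{\beta,p^*\})$.

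The four cases of the statement are, in order, $\beta\le2b/x^2$, $\ p^*\le\beta$, $\ p_0\le\beta\le p^*$ and $\beta\le x^2/(2b)$. ∎

*Corollary 3.* Take all displacements equal to $0$. Then $\mathcal A(\beta)$ holds, and $\overline W_n(0)$ under $\mathbb P_i$ is the $i$-th row sum of $A_1\cdots A_n$. The limit $\Lambda(p)$ exists by submultiplicativity and equals $\Lambda(p,0)$. The stated expression is $\psi_0(\theta)$. ∎

## 7 Appendix

### 7.1 Characterization of the rate function

The first lemma is deterministic.

**Lemma 1.** *Let $\mathcal B\subset\mathbb R^d\times\mathbb R\times[0,\infty)$ be a nonempty set with convex closure, and define $\Gamma$ and strategies as in Section 3. Let $\Lambda$ be a function on $(0,\infty)\times\mathbb R^d$, and define $\Phi$, $\psi$, $\psi_0$ by (3) and (4). Assume that $(1,0)$ is an interior point of $\{\Gamma<\infty\}$, and that $\Lambda\le\Gamma$ at all interior points with $p>0$. Let $\theta\ge0$.*

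*If $\psi(x,\theta)<\infty$, there are strategies whose velocities, growths and costs satisfy*
$$x_k\to x,\qquad\liminf_k\theta_k\ge\theta,\qquad\limsup_kc_k\le\psi(x,\theta).$$
*The same holds for $\psi_0(\theta)$, without the condition on $x_k$.*

*Proof.* Let $\mathcal C$ be the closure of the set of triples $(x,\theta,c)\in\mathbb R^d\times\mathbb R\times\mathbb R$ such that some strategy has velocity $x$, growth at least $\theta$ and cost at most $c$. It is the epigraph of a closed convex function $J\ge0$ which is not identically infinite. We must show that $J(x,\theta)\le\psi(x,\theta)$ for $\theta\ge0$.

By (9), the conjugate of $J$ at $(\lambda,p)$ is infinite if $p<0$ or $p>\beta$. Otherwise it equals
$$H(p,\lambda)=\sup_{(v,a,c)\in\mathcal B}\{\lambda\cdot v+pa^+-a^--c\}.$$
By the Fenchel–Moreau theorem, $J=J^{**}$. So it suffices to prove that
$$\lambda\cdot x+p\theta-H\le\psi(x,\theta)\tag{15}$$
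whenever $0\le p\le\beta$ and $H=H(p,\lambda)<\infty$.

If $p\ge1$, then $pa^+-a^-=\max\{a,pa\}$, so that $H=\max\{\Gamma(1,\lambda),\Gamma(p,\lambda)\}$. In this case we put $q=p$.

If $p<1$, then $pa^+-a^-=\min_{q\in[p,1]}qa$. The function $\lambda\cdot v+qa-c$ is affine in $q$ on the compact interval $[p,1]$, and affine in $(v,a,c)$ on the convex set $\overline{\mathcal B}$. By the minimax theorem [Si], $H=\Gamma(q,\lambda)$ for some $q\in[p,1]$.

In both cases $q\ge p$ and $\Gamma(q,\lambda)\le H$, and moreover $\Gamma(1,\lambda)\le H$ if $q>1$. For $0<\epsilon<1$, put
$$q_\epsilon=(1-\epsilon)q+\epsilon\in(0,\beta),\qquad\lambda_\epsilon=(1-\epsilon)\lambda.$$
Since $(1,0)$ is interior to the convex set $\{\Gamma<\infty\}$, so is $(q_\epsilon,\lambda_\epsilon)$, and so is $(1,\lambda_\epsilon)$ if $q>1$. The hypothesis and the convexity of $\Gamma$ give
$$\Phi(q_\epsilon,\lambda_\epsilon)\le(1-\epsilon)H+\epsilon\,\Gamma(1,0).$$
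Inserting $(q_\epsilon,\lambda_\epsilon)$ in (4) and letting $\epsilon\to0$, we get $\psi(x,\theta)\ge\lambda\cdot x+q\theta-H$. As $q\ge p$ and $\theta\ge0$, this implies (15).

For $\psi_0$, drop the coordinate $x$ from the definition of $\mathcal C$ and repeat the argument with $\lambda=0$. ∎

### 7.2 Blocks and moments of the conditional mean

**Lemma 2.** *Consider setting (a), with $\mathcal B$ as in Section 3.*

*(i) Under $\mathcal A(\beta)$, $\Gamma$ is finite near $(1,0)$.*

*(ii) If $p>0$ and $\Gamma$ is finite near $(p,\lambda)$, then $\Lambda(p,\lambda)\le\Gamma(p,\lambda)$. This uses only irreducibility.*

*Proof.* (i) Fix $p_1\in(1,\beta)$ and let $0<p\le p_1$. For $(y/L,a,c)\in\mathcal B$, Markov's inequality, Jensen's inequality and (7) give
$$e^{\lambda\cdot y+(pa-c)L}\le e^{\lambda\cdot y}\,\mathbb E[M_L(y)^p]\le\mathbb E[\overline W_L(\lambda/p)^p]\le\Big(\max_i\mathbb E_i[W_1(\lambda/p)^{p_1}]\Big)^{Lp/p_1}.$$
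By (7), the last maximum is finite as soon as $p_1\lambda/p\in\mathcal D$.

(ii) Let $A>\Gamma(p,\lambda)$. A convex function is continuous in the interior of its domain. So there is $\delta\in(0,p)$ such that $\Gamma(q,\mu)\le A$ whenever $|q-p|\le\delta$ and $|\mu-\lambda|\le\delta$. For such $(q,\mu)$, the definition of $\Gamma$ gives
$$\mathbb P(M_L(y)>r)\le r^{-q}e^{AL-\mu\cdot y}\qquad(L\ge1,\ y\in\mathbb Z^d,\ r>0).$$

Fix two types $i,j$. By irreducibility, there are $l,l'\ge1$, sites $y',y''$ and $\eta>0$ such that each of the events $\{M^{1i}_l(y')\ge\eta\}$ and $\{M^{j1}_{l'}(y'')\ge\eta\}$ has probability at least $\eta$. Concatenating three independent time intervals, we obtain
$$\mathbb P(M^{ij}_n(y)>r)\le\eta^{-2}\,\mathbb P\big(M_{l+n+l'}(y'+y+y'')>\eta^2r\big)\le Cr^{-q}e^{An-\mu\cdot y},$$
with $C$ independent of $n,y,r,q,\mu$.

Take $\mu=\lambda+\delta y/|y|$, or $\mu=\lambda$ if $y=0$. Take $q=p+\delta$ for $r\ge1$ and $q=p-\delta$ for $r<1$. Integrating against $pr^{p-1}\,dr$ yields
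$$e^{\lambda\cdot y}\,\mathbb E[M_n^{ij}(y)^p]\le Ce^{An-\delta|y|}.$$
Under $\mathbb P_i$ we have $\overline W_n(\lambda/p)=\sum_{j,y}e^{\lambda\cdot y/p}M_n^{ij}(y)$. We sum the last bound using the subadditivity of $t\mapsto t^p$ if $p\le1$, and Minkowski's inequality if $p>1$. This gives $\mathbb E_i[\overline W_n(\lambda/p)^p]\le Ce^{An}$, so $\Lambda(p,\lambda)\le A$. ∎

### 7.3 Bounds for survival, growth and jumps

The next lemma is a second moment form of the fact, central in [BB], that survival is governed by the minimum of the associated walk.

**Lemma 3.** *Let $(Y_j)$ be a one-type branching process in a deterministic varying environment, with $Y_0=N\ge1$. Assume that each individual has at most $R$ children, and that the mean at step $j$ is $e^{X_j}>0$. Put $S_0=0$ and $S_j=X_1+\dots+X_j$. Then*
$$\mathbb P\big(Y_k>\tfrac12Ne^{S_k}\big)\ge\frac{\exp(\min_{0\le j\le k}S_j)}{4(1+Rk)}.$$

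*Proof.* The offspring variance at step $j$ is at most $Re^{X_j}$, so
$$\operatorname{Var}Y_j\le e^{2X_j}\operatorname{Var}Y_{j-1}+Re^{X_j}\mathbb E[Y_{j-1}].$$
Dividing by $\mathbb E[Y_j]^2=N^2e^{2S_j}$ and summing over $j$, we get
$$\frac{\mathbb E[Y_k^2]}{\mathbb E[Y_k]^2}\le1+\frac RN\sum_{j=1}^ke^{-S_j}\le(1+Rk)\exp\Big(-\min_{0\le j\le k}S_j\Big).$$
We conclude with the Paley–Zygmund inequality $\mathbb P(Y>\frac12\mathbb E[Y])\ge\mathbb E[Y]^2/(4\mathbb E[Y^2])$. ∎

The last lemma shows that a large family can be found close to its parent.

**Lemma 4.** *In setting (a), assume $\mathcal A(\beta)$ with $\beta<\infty$, and let $\eta>0$. For every large $z$, there are a type $j$ and a site $y$ with $|y|\le\eta\log z$ such that*
$$\mathbb P_{i_*}\big(Z_1(y,j)\ge z^{1-\eta}\big)\ge z^{-\beta-\eta}.$$

*Proof.* Take $\kappa$ as in (8), and $p\in(1,\beta)$ with $p+\kappa\eta>\beta$. Let $E$ be the event that $K>z$ and at least half of the children are at distance more than $\eta\log z$. On $E$,
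$$K^{p-1}\sum_{|u|=1}e^{\kappa|V(u)|}\ge\tfrac12z^{p+\kappa\eta}.$$
By (8), $\mathbb P_{i_*}(E)\le Cz^{-p-\kappa\eta}=o(\mathbb P_{i_*}(K>z))$. Hence $\{K>z\}\setminus E$ has probability $z^{-\beta+o(1)}$.

There are $O((\log z)^d)$ pairs $(y,j)$ with $|y|\le\eta\log z$. On $\{K>z\}\setminus E$, and for large $z$, one of them receives at least $z^{1-\eta}$ children. So some fixed pair does so with probability at least $z^{-\beta+o(1)}$. ∎
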